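\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\DeclareMathAlphabet\mathbfcal{OMS}{cmsy}{b}{n}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\sP}{\mathcal P}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\mathsf{e}}
\newcommand{\vE}{\mathbfcal{E}}
\newcommand{\Lp}[1][p]{\mathsf{L}^{#1}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{An elementary proof of the representation of convex bodies
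  generated by sublinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Molchanov and Turin showed that every convex set generated by a
  law-determined sublinear expectation of a random vector is the closed
  convex hull of a family of integrals of metronoids. We prove this
  theorem directly from the definitions, for all integrability orders
  $p\in[1,\infty]$ and with infinite values allowed. The Kusuoka
  representation, on which the original proof rests, is obtained along
  the way. The argument consists of one application of H\"older's
  inequality and a summation by parts. It needs no
  infinite-dimensional separation theorem and no martingale convergence.

  Keywords: average quantile; Kusuoka representation; metronoid;
  sublinear expectation; support function; Ulam floating body

  MSC 2020: Primary: 60D05, Secondary: 52A20, 91G70
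\end{abstract}

\section{Introduction}
\label{sec:introduction}

Sublinear expectations are the functionals that, after a change of
sign, appear in finance as coherent risk measures, see \cite{del,fs}.
Molchanov and Turin \cite{mt} used them to construct convex sets: a
sublinear expectation $\ve$, evaluated on the projections of a random
vector $\xi$, gives the support function of a closed convex set
$\vE_\ve(\xi)$. If $\ve$ is an average quantile, the result is a
zonoid-trimmed region \cite{km}, or equivalently a metronoid
\cite{hs}. The main structural result of \cite{mt}, Theorem~5.4 there,
states that for every law-determined $\ve$ the set $\vE_\ve(\xi)$ is
built from these particular sets by integration and taking the closed
convex hull.

In this paper we give a short and self-contained proof of that
theorem. In \cite{mt} it is deduced in a few lines from the Kusuoka
representation of $\ve$, which is quoted and carries all the
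difficulty. This representation was found in \cite{kus01} for bounded
random variables, and its $\Lp$-version is taken in \cite{mt} from the
work of Gao, Leung, Munari and Xanthos \cite{glmx} on Orlicz spaces.

We know of two ways to prove the Kusuoka representation. The textbook
one \cite[Ch.~4]{fs} starts with a separation theorem in $\Lp$; for
$p=\infty$ it also needs the Krein--\v{S}mulian theorem to pass from
sequential to topological semicontinuity. It continues with the
Hardy--Littlewood inequality, including the sharpness of its upper
bound, and then converts monotone densities into measures. The other way
passes to $n$ equally likely outcomes, where the result comes down to
sorting and summing by parts, see \cite{bb,nr,ugu}. As far as we
recall, Kusuoka's own simplified proof \cite{kus07} for bounded
variables also uses finite partitions. The work closest to ours is by
Kania \cite{kania}, whose Lemmas~2.5 and~2.7 together yield the
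representation on $\Lp[\infty][0,1]$. We keep this outline and make no
claim to its finite-dimensional part.

What we simplify is the passage between the finite and the general
case. It requires two opposite inequalities between the value of $\ve$
on a random variable and its values on the discretisations. In
\cite{kania} these have separate proofs. One averages over
rotations of the cells and invokes convexity, approximation in $\Lp[1]$
and an almost surely convergent subsequence; related averaging
arguments appear in \cite{jst,svi} and, for unbounded variables, in
\cite[Sec.~4]{glmx}. The other applies the martingale convergence
theorem. We obtain both inequalities from a single estimate, which does
not involve convexity and covers all $p$ and all nonatomic probability
spaces at once. The point is that $\ve$ is by definition semicontinuous
under \emph{weak} convergence, so that one rapidly oscillating copy of
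a random variable can replace an average of many copies. That such
copies approximate averages in the weak sense is a classical idea,
familiar from Fej\'er's lemma and from Brown's approximation theorem
for Markov operators \cite{brown}.

Section~\ref{sec:definitions} collects the definitions needed to state
the theorem. Section~\ref{sec:representation} contains the whole proof,
which also shows that finite Minkowski combinations can replace the
integrals. In Section~\ref{sec:floating} we take $\xi$ uniform on a
convex body and bound the error made by using only $n$ Ulam floating
bodies.

\section{Sublinear expectations and the sets they generate}
\label{sec:definitions}

\subsection{Definitions}

Random variables are defined on a nonatomic probability space. Fix
$p\in[1,\infty]$ and the conjugate exponent $q$, and write $\Lp(\R^d)$
for the space of $p$-integrable random vectors in $\R^d$. A sequence
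$\beta_n$ in $\Lp(\R)$ converges \emph{weakly} to $\beta$ if
$\E(\gamma\beta_n)\to\E(\gamma\beta)$ for all
$\gamma\in\Lp[q](\R)$. The following assumptions are exactly those of
\cite{mt}.

\begin{definition}
  \label{def:subl}
  A map $\ve:\Lp(\R)\to(-\infty,\infty]$ with $\ve(0)=0$ is a
  \emph{law-determined sublinear expectation} if
  \begin{enumerate}[i)]
  \item $\beta\leq\beta'$ a.s.\ implies $\ve(\beta)\leq\ve(\beta')$;
  \item $\ve(\beta+a)=\ve(\beta)+a$ for $a\in\R$;
  \item $\ve(\beta+\beta')\leq\ve(\beta)+\ve(\beta')$ and
    $\ve(c\beta)=c\ve(\beta)$ for $c>0$;
  \item $\ve(\beta)\leq\liminf\ve(\beta_n)$ whenever $\beta_n\to\beta$
    weakly;
  \item $\ve(\beta)$ depends only on the distribution of $\beta$.
  \end{enumerate}
\end{definition}

From convex analysis we need only a fact that is already required to
define the sets in question. Every lower semicontinuous sublinear
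function $\R^d\to(-\infty,\infty]$ vanishing at the origin is the
support function $h(F,u)=\sup_{x\in F}\langle x,u\rangle$ of a unique
nonempty closed convex set $F$, and inequalities between support
functions correspond to inclusions between the sets, see
\cite[Sec.~13]{rock}. In view of iii) and iv), each $\xi\in\Lp(\R^d)$
thus determines a set $\vE_\ve(\xi)$ by
\begin{displaymath}
  h(\vE_\ve(\xi),u)=\ve(\langle\xi,u\rangle),\quad u\in\R^d.
\end{displaymath}
We write $\conv$ for the closed convex hull. The support function of
$\conv\bigcup_i F_i$ is $\sup_i h(F_i,u)$.

\subsection{Average quantile sets and their integrals}

Let $q_t(\beta)=\inf\{s:\P\{\beta\leq s\}\geq t\}$. The \emph{average
  quantile} of $\beta$ at level $\alpha\in(0,1]$ is
\begin{displaymath}
  \ve_\alpha(\beta)=\frac{1}{\alpha}\int_0^\alpha q_{1-t}(\beta)\dint t.
\end{displaymath}
It is a finite sublinear functional on $\Lp[1](\R)$, see \cite{at}, and
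so generates a compact convex set $\vE_\alpha(\xi)$, the \emph{average
  quantile set} of $\xi$. For a probability measure $\nu$ on $(0,1]$,
put
\begin{displaymath}
  \ve_\nu(\beta)=\int_{(0,1]}\ve_\alpha(\beta)\nu(\dint\alpha).
\end{displaymath}
The integrand is continuous in $\alpha$ and at least $\E\beta$, so the
integral exists in $(-\infty,\infty]$. As in \cite{mt}, the closed
Aumann integral $\int_{(0,1]}\vE_\alpha(\xi)\nu(\dint\alpha)$ is the
closed convex set with support function
$u\mapsto\ve_\nu(\langle\xi,u\rangle)$; this function is lower
semicontinuous by Fatou's lemma. If $\nu$ has finite support, the
integral is a Minkowski combination of average quantile sets.

Finally, $\sP_\ve$ denotes the family of all $\nu$ for which
$\ve(\beta)\leq0$ implies $\ve_\nu(\beta)\leq0$. Applying this
implication to $\beta-\ve(\beta)$ when $\ve(\beta)$ is finite, we see
that
\begin{equation}
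  \label{eq:P}
  \nu\in\sP_\ve\quad\text{if and only if}\quad
  \ve_\nu(\beta)\leq\ve(\beta)\ \text{ for all }\beta\in\Lp(\R).
\end{equation}

\section{The representation theorem}
\label{sec:representation}

The next result is \cite[Th.~5.4]{mt}, with the last sentence added.

\begin{theorem}
  \label{th:main}
  Let $\ve$ be a law-determined sublinear expectation on $\Lp(\R)$,
  where $p\in[1,\infty]$. Then, for all $\xi\in\Lp(\R^d)$,
  \begin{equation}
    \label{eq:main}
    \vE_\ve(\xi)=\conv\bigcup_{\nu\in\sP_\ve}
    \int_{(0,1]}\vE_\alpha(\xi)\nu(\dint\alpha).
  \end{equation}
  It suffices to take the union over those $\nu\in\sP_\ve$ which are
  supported by finitely many rational points.
\end{theorem}

The proof relies on one lemma. Being nonatomic, the probability space
carries a random variable $U$ uniformly distributed on $(0,1)$. For
$n\geq1$, write
\begin{displaymath}
  U=\frac{I_n-V_n}{n},\qquad I_n=\lceil nU\rceil.
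\end{displaymath}
Then $I_n$ and $V_n$ are independent and uniform on $\{1,\dots,n\}$ and
$[0,1)$, respectively. Given $\beta\in\Lp(\R)$, let
$f(t)=q_{1-t}(\beta)$. This function is nonincreasing, and $f(U)$ is
distributed as $\beta$. The $n$th \emph{discretisation} of $\beta$ is
\begin{equation}
  \label{eq:x}
  \bar\beta_n=x_{I_n},\qquad\text{where}\quad
  x_i=n\int_{(i-1)/n}^{i/n}f(t)\dint t,\quad i=1,\dots,n.
\end{equation}

\begin{lemma}
  \label{lem:discrete}
  For all $\beta\in\Lp(\R)$, we have
  $\ve(\beta)=\sup_{n\geq1}\ve(\bar\beta_n)$.
\end{lemma}
\begin{proof}
  For $n,m\geq1$, put $N=nm$ and
  \begin{displaymath}
    \beta_{n,m}=f\Big(\frac{I_n-V_N}{n}\Big).
  \end{displaymath}
  In words, on each of the $n$ cells we run through the values of $f$
  on that cell $m$ times. Since $I_n$ is a function of $I_N$, and $V_N$
  is uniform and independent of $I_N$, the variable $\beta_{n,m}$ is
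  distributed as $\beta$ and satisfies
  $\E(\beta_{n,m}|I_N)=\bar\beta_n$. We claim that
  \begin{equation}
    \label{eq:weak}
    \beta_{n,m}-\bar\beta_n\to0\quad\text{weakly as }N\to\infty.
  \end{equation}

  Let $\gamma\in\Lp[q](\R)$. After conditioning on $U$, we may assume
  that $\gamma=g(U)$. With $\gamma_N=\E(\gamma|I_N)$, we have
  $\E(\gamma\bar\beta_n)=\E(\gamma_N\bar\beta_n)=\E(\gamma_N\beta_{n,m})$
  and $\|\gamma_N\|_q\leq\|\gamma\|_q$. Splitting according to whether
  $|\beta_{n,m}|$ exceeds $c>0$ and using H\"older's inequality gives
  \begin{displaymath}
    \big|\E\big(\gamma(\beta_{n,m}-\bar\beta_n)\big)\big|
    =\big|\E\big((\gamma-\gamma_N)\beta_{n,m}\big)\big|
    \leq c\|\gamma-\gamma_N\|_1
    +2\|\gamma\|_q\big\|\beta\one_{\{|\beta|>c\}}\big\|_p.
  \end{displaymath}
  The last term does not depend on $n$ or $m$ and tends to zero as
  $c\to\infty$, also when $p=\infty$. For fixed $c$, the first term
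  tends to zero as $N\to\infty$. This is clear if $g$ is continuous on
  $[0,1]$, and follows in general because such functions are dense in
  $\Lp[1]$ and averaging is a contraction. This proves \eqref{eq:weak}.

  Now use \eqref{eq:weak} twice, together with iv) and v). For fixed
  $n$ and $m\to\infty$, it gives $\ve(\bar\beta_n)\leq\ve(\beta)$. For
  $m=1$ and $n\to\infty$, it says that $\bar\beta_n\to f(U)$ weakly,
  whence $\ve(\beta)\leq\liminf\ve(\bar\beta_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $W_n\subseteq\R^n$ be the set generated by $\ve$ and the
  $I_n$th standard basis vector, that is, by a uniformly chosen vertex
  of the simplex of probability vectors. Thus,
  \begin{displaymath}
    h(W_n,x)=\ve(x_{I_n}),\quad x\in\R^n.
  \end{displaymath}
  By i) and ii), $h(W_n,x)\leq\max_i x_i$, so $W_n$ is a compact subset
  of this simplex. By v), it is invariant under permutations of the
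  coordinates. Let $W_n^\downarrow$ consist of those $w\in W_n$ with
  $w_1\geq\cdots\geq w_n$. For each such $w$, set $w_{n+1}=0$ and
  \begin{displaymath}
    \lambda_k(w)=k(w_k-w_{k+1}),\qquad
    \nu(w)=\sum_{k=1}^n\lambda_k(w)\delta_{k/n}.
  \end{displaymath}
  The $\lambda_k(w)$ are nonnegative and add up to $\sum_k w_k=1$, so
  $\nu(w)$ is a probability measure.

  Take any $\beta\in\Lp(\R)$ and the vector $x$ from \eqref{eq:x}. Its
  coordinates are nonincreasing, so interchanging $w_i<w_j$ with $i<j$
  does not decrease $\langle w,x\rangle$. Hence the maximum of
  $\langle w,x\rangle$ over $W_n$ is attained on $W_n^\downarrow$.
  Since $x_1+\cdots+x_k=k\ve_{k/n}(\beta)$, summation by parts gives
  \begin{equation}
    \label{eq:finite}
    \ve(\bar\beta_n)=\max_{w\in W_n^\downarrow}\langle w,x\rangle
    =\max_{w\in W_n^\downarrow}\sum_{k=1}^n(w_k-w_{k+1})(x_1+\cdots+x_k)
    =\max_{w\in W_n^\downarrow}\ve_{\nu(w)}(\beta).
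  \end{equation}
  By Lemma~\ref{lem:discrete}, $\ve(\beta)$ is the supremum of
  $\ve_{\nu(w)}(\beta)$ over all $n$ and $w\in W_n^\downarrow$. These
  measures do not depend on $\beta$, so they all belong to $\sP_\ve$,
  and \eqref{eq:P} yields
  \begin{equation}
    \label{eq:kusuoka}
    \ve(\beta)=\sup_{n\geq1}\,\max_{w\in W_n^\downarrow}\ve_{\nu(w)}(\beta)
    =\sup_{\nu\in\sP_\ve}\ve_\nu(\beta).
  \end{equation}
  For $\beta=\langle\xi,u\rangle$, this says that the two sides of
  \eqref{eq:main} have the same support function, and that the measures
  $\nu(w)$ suffice.
\end{proof}

Equation \eqref{eq:kusuoka} is the Kusuoka representation of $\ve$.
Geometrically, the $\lambda_k(w)$ are the coordinates of $w$ with
respect to the barycentres $(1/k,\dots,1/k,0,\dots,0)$ of a chain of
faces of the simplex. Thus, the sets that $\ve$ assigns to random
vertices of simplices supply the mixing measures for every $\xi$.

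\begin{remark}
  The theorem is unchanged if the Aumann integral is read as the set of
  integrals of integrable selections of $\alpha\mapsto\vE_\alpha(\xi)$.
  This set is contained in the closed integral used above, and the two
  coincide when $\nu$ has finite support.
\end{remark}

\section{Floating-like bodies}
\label{sec:floating}

If $\xi$ is uniform on a convex body $K\subseteq\R^d$, then
$\vE_\ve(\xi)$ is denoted by $\vE_\ve(K)$ and is called a floating-like
body in \cite{mt}. The sets $\vE_\alpha(K)$ are the Ulam floating
bodies of \cite{hsw}. The $n$th stage of the above proof uses $n$ of
them and produces the set
\begin{displaymath}
  \vE_\ve^{(n)}(K)=\conv\bigcup_{w\in W_n^\downarrow}
  \sum_{k=1}^n\lambda_k(w)\vE_{k/n}(K).
\end{displaymath}
It approximates $\vE_\ve(K)$ at a rate that does not depend on $\ve$.

\begin{corollary}
  \label{cor:rate}
  For every law-determined sublinear expectation $\ve$, convex body $K$
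  and $n\geq1$,
  \begin{displaymath}
    \vE_\ve^{(n)}(K)\subseteq\vE_\ve(K)
    \subseteq\vE_\ve^{(n)}(K)+n^{-1/d}(K-K).
  \end{displaymath}
\end{corollary}
\begin{proof}
  Fix $u\neq0$ and let $\beta=\langle\xi,u\rangle$. By
  \eqref{eq:finite}, $h(\vE_\ve^{(n)}(K),u)=\ve(\bar\beta_n)$, so the
  first inclusion follows from Lemma~\ref{lem:discrete}.

  The support of $\beta$ is an interval of length $b=h(K-K,u)$. Put
  $r=n^{-1/d}$. Each closed subinterval of length $rb$ is the image
  under $\langle\cdot,u\rangle$ of $(1-r)z+rK\subseteq K$ for some
  $z\in K$, and so contains $\beta$ with probability at least $1/n$. If
  $s<t$ are interior points of the same cell in \eqref{eq:x}, then
  $\P\{f(t)<\beta<f(s)\}\leq t-s<1/n$, and therefore
  $f(s)-f(t)\leq rb$. Hence $f(U)\leq\bar\beta_n+rb$ a.s. This implies
  $\ve(\beta)\leq\ve(\bar\beta_n)+rb$, which is the second inclusion.
\end{proof}

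\begin{example}
  The order $n^{-1/d}$ cannot be improved. Let $\ve$ be the essential
  supremum, $K$ a simplex, and $u$ an inner normal to one of its
  facets. Then $f(t)=h(K,u)-bt^{1/d}$, and so
  $\ve(\beta)-\ve(\bar\beta_n)=\frac{d}{d+1}\,b\,n^{-1/d}$.
\end{example}

\end{document}
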